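\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Mean convex domains in hyperbolic space]{Failure of the Minkowski inequality for mean convex domains in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how small the total mean curvature of a mean convex domain in $\Hy^{n+1}$ can be in comparison with its boundary area. For geodesic balls the ratio exceeds $n$. We prove that its infimum over all mean convex domains is exactly $n-1$, for every $n\geq 2$. Hence the Minkowski inequality, known for horospherically convex domains, fails for mean convex domains in every dimension. So does the weighted inequality of de Lima and Gir\~ao. The reason is a general one: in any Riemannian manifold, mean convex boundaries have the same linear isoperimetric constant as arbitrary hypersurfaces with boundary.
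\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the inequality
\begin{equation}\label{eq:mink}
\int_{\pa\Omega}H\ \geq\ n\,|\pa\Omega|\sqrt{1+\Big(\frac{|S^n|}{|\pa\Omega|}\Big)^{2/n}} .
\end{equation}
Here $\Omega$ is a bounded smooth domain in the hyperbolic space $\Hy^{n+1}$, $n\geq2$, and $H=\dv\nu$ is the mean curvature of $\pa\Omega$ for the outward normal $\nu$. Geodesic balls give equality. Thus \eqref{eq:mink} asserts that they have the least total mean curvature for a given boundary area. We call $\Omega$ mean convex if $H>0$ everywhere. Our question is whether \eqref{eq:mink} holds for all mean convex domains and, if not, what takes its place.

\subsection{Background}
In $\R^{n+1}$ the corresponding inequality for convex bodies goes back to Minkowski. It was extended to star-shaped mean convex domains by Guan--Li \cite{GL}, and to outward minimizing domains by Huisken (see \cite{GL,AFM}). Whether mean convexity alone suffices is a long-standing question. In $\R^3$ it has just been answered affirmatively by Li--Li \cite{LL}, Fogagnolo--Mazzieri \cite{FM} and Luo--Wei \cite{LW}.

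In hyperbolic space \eqref{eq:mink} is known for horospherically convex domains; see Ge--Wang--Wu \cite{GWW} and Wang--Xia \cite{WX}. For convex domains Gallego--Solanes \cite{GaS} proved the weaker bound
\begin{equation}\label{eq:gs}
\int_{\pa\Omega}H>(n-1)|\pa\Omega| .
\end{equation}
When $n=2$, inequality \eqref{eq:mink} fails for a thin convex neighborhood of a large totally geodesic disc. This example is due to Naveira and Solanes, and is discussed in Ghomi--Spruck \cite{GhS}. In general dimension its ratio of total mean curvature to area tends to $\frac{\pi}{2}(n-1)$, which is larger than $n$ once $n\geq3$. To our knowledge, neither the validity of \eqref{eq:mink} for mean convex domains with $n\geq3$, nor the best constant in \eqref{eq:gs} for this class in any dimension, was known.

More is known about weighted versions. Let $r$ be the distance from a fixed point. Following the work of Brendle--Hung--Wang \cite{BHW}, de Lima--Gir\~ao \cite{dLG} proved
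\begin{equation}\label{eq:dlg}
\int_{\pa\Omega}H\cosh r\ \geq\ n|S^n|\Big[\Big(\frac{|\pa\Omega|}{|S^n|}\Big)^{\frac{n-1}{n}}+\Big(\frac{|\pa\Omega|}{|S^n|}\Big)^{\frac{n+1}{n}}\Big]
\end{equation}
for star-shaped mean convex domains. Several sharp hyperbolic inequalities of this kind have recently been extended to outward minimizing domains \cite{IMCF}. Chen--Ma \cite{CM} proved a sharp logarithmic Minkowski inequality for all bounded smooth sets in $\Hy^3$.

\subsection{Main Results}
We show that for mean convex domains the constant in \eqref{eq:gs} cannot be improved.

\begin{theorem}\label{thm:A}
Let $n\geq2$. Every bounded smooth mean convex domain in $\Hy^{n+1}$ satisfies \eqref{eq:gs}. For every $\delta>0$ there is such a domain, with connected boundary, for which
\[
\int_{\pa\Omega}H<(n-1+\delta)\,|\pa\Omega| .
\]
In particular \eqref{eq:mink} fails for mean convex domains in every dimension.
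\end{theorem}

The first assertion is elementary. The second is a special case of a result valid in every Riemannian manifold. Throughout, hypersurfaces are smooth, compact, embedded and two-sided, and $|N|$ is the volume of $N$ in its own dimension.

\begin{theorem}\label{thm:B}
Let $X$ be a Riemannian manifold without boundary, of dimension $n+1\geq3$. Then
\begin{equation}\label{eq:B}
\inf_{\Omega}\frac{\int_{\pa\Omega}H}{|\pa\Omega|}=\inf_{N}\frac{\int_N|H|+|\pa N|}{|N|}.
\end{equation}
Here $\Omega$ ranges over the relatively compact mean convex domains with smooth connected boundary, and $N$ over all hypersurfaces with possibly empty boundary.
\end{theorem}

\begin{Rem}
The right side of \eqref{eq:B} is the constant in the linear isoperimetric inequality for hypersurfaces. White \cite{Wh} showed that in a compact manifold with mean convex boundary it is positive unless there is a closed, possibly singular, minimal hypersurface. Since $X$ need not be complete, Theorem \ref{thm:B} also applies to every open subset of $\R^{n+1}$ or $\Hy^{n+1}$.
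\end{Rem}

\begin{cor}\label{cor:C}
The unit ball of $\Hy^{n+1}$ contains mean convex domains $\Omega_j$ with smooth connected boundaries such that $|\pa\Omega_j|\to\infty$ and $\int_{\pa\Omega_j}H\leq C(n)|\pa\Omega_j|$. Hence \eqref{eq:dlg} fails for mean convex domains, even if its right side is multiplied by an arbitrary positive constant.
\end{cor}

\begin{Rem}
Our domains have many nearly parallel boundary sheets and many small holes. They say nothing about \eqref{eq:mink} for convex or star-shaped domains. Nor do they decide the Euclidean question for $n\geq3$. That inequality is not linear in the area, and extra sheets count against a counterexample.
\end{Rem}

Let us explain the proof of Theorem \ref{thm:B}. The obvious way to close up $N$ is to take two copies and fold them together along $\pa N$. This costs $\frac{\pi}{2}|\pa N|$ of total mean curvature per copy, and we must lower $\frac\pi2$ to $1$. We take many copies and let them end on a few transversal sheets, which then need to bend only slightly. The junctions are replaced by Karcher's saddle towers \cite{Ka}, the minimal surfaces obtained from the Jenkins--Serrin graphs with infinite boundary values \cite{JS}. In the limit they carry no mean curvature. This gives a closed hypersurface $\Sigma$ with the right ratio (Theorem \ref{thm:close}), but with no sign on $H$.

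Next we replace $\Sigma$ by a thin shell pierced by many nearly catenoidal holes. The holes draw the two faces together, and this makes both faces mean convex. If their density is matched to $|H|$, the area and the total absolute mean curvature are both simply doubled (Theorem \ref{thm:shell}).

Both operations come from the theory of minimal surfaces. For desingularization by towers see Traizet \cite{Tr} and Kapouleas \cite{Kap}, and for doubling by catenoids see Kapouleas--Yang \cite{KY}. We use no gluing theorem from these papers. The first step only needs an error small in $L^1$ and the second only needs an inequality, so explicit constructions suffice.

\subsection{Outline}
Section \ref{sec:tower} recalls the saddle towers and constructs the cross-section of the new edge. Section \ref{sec:close} closes up a hypersurface with boundary. Section \ref{sec:shell} constructs the perforated shells. Section \ref{sec:proof} contains the proofs of the results above. Three standard facts on mean curvature are collected in Appendix \ref{app}.

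\section{Saddle towers and a planar network}\label{sec:tower}

In this section we prepare the two models used in Section \ref{sec:close}.

\subsection{Saddle towers}
Let $v_1,\dots,v_{2k}$, $k\geq2$, be distinct unit vectors in $\R^2$ with sum zero. Taken in cyclic order they are the sides of a strictly convex equilateral polygon. By \cite{JS} the minimal surface equation has a solution on this polygon with boundary values $+\infty$ and $-\infty$ on alternate sides. Its conjugate surface, extended by reflection, is a saddle tower. We use the following properties; see \cite{Ka} and Perez--Traizet \cite{PT}.

\begin{theorem}[Karcher]\label{thm:tower}
For such $v_1,\dots,v_{2k}$ there is a properly embedded minimal surface $T\subset\R^2\times\R$, invariant under $(x,t)\mapsto(x,t+1)$, with the following property. Apart from a piece on which $|x|$ is bounded, $T$ is the disjoint union of $2k$ wings
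\[
\{(sv_i+w_i(s,t)v_i^{\perp},\,t):\ s\geq s_0,\ t\in\R\}.
\]
As $s\to\infty$ each $w_i$ converges to a constant, exponentially and with all derivatives.
\end{theorem}

In particular the second fundamental form and the vertical component of the normal of $T$ satisfy
\begin{equation}\label{eq:decay}
|A_T|+|\langle\nu_T,\pa_t\rangle|\leq Ce^{-c|x|}.
\end{equation}
The critical points of $t|_T$ form a compact set modulo the period. By Sard's theorem we may therefore translate $T$ vertically and find $b\in(0,\frac14]$ such that
\begin{equation}\label{eq:trans}
\text{$T$ meets the planes $\{t=t_0\}$, $t_0\in\Z+[-b,b]$, uniformly transversally.}
\end{equation}

\subsection{The network}

\begin{Def}
A \emph{balanced network} is a finite graph $\G$ embedded in $\R^2$, with loops and unbounded edges allowed, such that
\begin{enumerate}
\item the edges are smooth, and straight near the vertices;
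\item at each vertex the outgoing unit tangents are distinct, are even in number and at least four, and have sum zero.
\end{enumerate}
We write $\kappa(\G)$ for the sum of the total absolute curvatures of the edges.
\end{Def}

\begin{lem}\label{lem:net}
For every $\delta>0$ there are an integer $P\geq 1$ and a balanced network $\G$ such that $\G\cap\{x_1\leq-1\}$ consists of $2P$ rays parallel to the $x_1$-axis, $\G\cap\{x_1\geq-1\}$ is bounded, and
\[
\kappa(\G)\leq 2P(1+\delta).
\]
\end{lem}

\begin{proof}
Fix $\beta\in(0,\delta/3)$ with $\tan\beta<\frac12$. For a large even $K$ choose small angles $0<\alpha_1<\dots<\alpha_K$ with
\[
\sum_{i}\sin\alpha_i=\cos\beta,\qquad \sum_i\alpha_i\leq1+\frac\delta3 .
\]
The vertices are the points $(0,p)$, $p=1,\dots,P$. At each of them the outgoing tangents will be
\begin{equation}\label{eq:dirs}
(-\cos\beta,\pm\sin\beta),\qquad(\sin\alpha_i,\pm\cos\alpha_i),\quad i=1,\dots,K .
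\end{equation}
These $2K+2$ vectors are distinct and have sum zero.

Let $\phi$ be smooth and concave on $[0,1]$, with $\phi(s)=s$ near $0$ and $\phi(s)=1-s$ near $1$. For $p<P$ join $(0,p)$ to $(0,p+1)$ by the $K$ arcs
\[
x_1=\tan\alpha_i\cdot\phi(x_2-p).
\]
They meet only at their ends, and the $i$-th has total curvature $2\alpha_i$.

Let $\psi$ be smooth and concave on $[0,\infty)$, with $\psi(s)=s$ near $0$ and $\psi$ constant on $[1,\infty)$. Attach to each vertex $(0,p)$ the two unbounded edges
\[
x_2=p\pm\tan\beta\cdot\psi(-x_1),\qquad x_1\leq0 .
\]
Each has total curvature $\beta$. Since $0<\psi\leq1$ on $(0,\infty)$, these edges are disjoint away from the vertices.

There remain $K$ unused directions at $(0,P)$ and $K$ at $(0,1)$. For each odd $i$, join the directions with indices $i$ and $i+1$ by a simple loop in the closed sector between them. These loops have total curvature $C$ independent of $P$. Thus $\kappa(\G)\leq2P(1+\frac{2\delta}{3})+C$, and we take $P$ large.
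\end{proof}

\section{Closing a hypersurface with boundary}\label{sec:close}

In this section we trade the boundary of a hypersurface for almost the same amount of mean curvature.

\begin{theorem}\label{thm:close}
For every hypersurface $N\subset X$ and every $\delta>0$ there is a closed connected hypersurface $\Sigma\subset X$ with
\[
\frac{\int_\Sigma|H|}{|\Sigma|}\leq\frac{\int_N|H|+|\pa N|}{|N|}+\delta .
\]
\end{theorem}

\subsection{The construction in a product}
Let $\Gamma$ be a closed Riemannian manifold of dimension $n-1$. Let $\G$ be the network of Lemma \ref{lem:net} and let $T$ be the tower of the vectors \eqref{eq:dirs}. For $a\in(0,1)$ put $\G_a=a\,(\G\cap\{x_1\geq-2\})$. In this subsection $C,c$ depend only on $\Gamma$, $\G$ and $T$.

\begin{lem}\label{lem:prod}
For every $a\in(0,1)$ there is a smooth compact embedded $n$-manifold $S\subset\Gamma\times\{x_1\geq-2a,\ |x|\leq Ca\}$, which coincides with $\Gamma\times\G_a$ near $\{x_1=-2a\}$ and has no other boundary, such that in the product metric
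\[
|S|\leq Ca,\qquad\int_S|A|\leq C,\qquad\int_S|H|\leq\kappa(\G)|\Gamma|+Ca .
\]
\end{lem}

\begin{proof}
We fix $a$ and use a further parameter $\ep\to0$.

\emph{Step 1: a phase function on $\Gamma$.} By Vitali's theorem there are finitely many disjoint small geodesic balls $B(y_l,r_l)\subset\Gamma$ whose complement has volume at most $a$. Put $J_l=\lfloor r_l/\ep\rfloor-1$. Let $\eta_l$ be the convolution of
\[
s\mapsto\min\{J_l,\max\{0,J_l+\tfrac12-s\}\}
\]
with a fixed even mollifier supported in $[-b,b]$. Define $t=\eta_l(d/\ep)$ on $B(y_l,r_l)$, where $d$ is the distance from $y_l$, and $t=0$ elsewhere. Then $t$ is smooth and
\[
\ep|\nabla t|\leq1,\qquad\ep^2|\nabla^2t|\leq C .
\]
Let $Z_1$ be the union of the annuli $\frac12+b\leq d/\ep\leq J_l+\frac12-b$, and let $Z_0=\Gamma\setminus Z_1$. On $Z_1$ we have $\ep|\nabla t|=1$ and $\ep|\nabla^2t|\leq C/d$. On $Z_0$ we have $t\in\Z+[-b,b]$. Moreover $|Z_0|\leq a+o(1)$.

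\emph{Step 2: insertion of the towers.} Fix $c_0>0$ such that the discs of radius $4c_0$ about the vertices of $\G$ are disjoint, lie in $\{x_1>-1\}$, and meet $\G$ only in radii. For a vertex $q$ of $\G_a$ put
\[
\Psi(y,x)=(x-q,\ep t(y)),\qquad S_q=\Psi^{-1}(\ep T)\cap\{|x-q|<4c_0a\}.
\]
Over $Z_1$ the map $\Psi$ is a Riemannian submersion. Over $Z_0$ it is uniformly transversal to $\ep T$ by \eqref{eq:trans}. So $S_q$ is smooth and embedded.

Outside $\{|x-q|\leq C\ep\}$, the set $S_q$ consists of the graphs of $\ep w_i(s/\ep,t(y))$ over the pieces of $\Gamma\times\G_a$ issuing from $\Gamma\times\{q\}$. For $s\geq c_0a$ these functions tend to zero in $C^2$. We cut them off between $s=2c_0a$ and $s=3c_0a$, and continue by $\Gamma\times\G_a$. Doing so at each vertex gives a smooth embedded $S$. Its part outside the sets $\{|x-q|\leq c_0a\}$ has area at most $Ca$, and contributes at most $\kappa(\G)|\Gamma|+o(1)$ to each of $\int|A|$ and $\int|H|$.

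\emph{Step 3: estimates on $S_q$.} Let $F$ be a local signed distance function of $\ep T$. Then $f=F\circ\Psi$ is a defining function of $S_q$ with $|\nabla f|\geq c$, and
\[
\nabla^2f=D^2F(d\Psi,d\Psi)+\ep\,(\pa_3F)\,\nabla^2t .
\]
Put $E=e^{-c|x-q|/\ep}$. By \eqref{eq:decay} we get $|A|\leq CE/\ep$ on $S_q$. Over $Z_1$ the first term contributes nothing to the mean curvature, because $\Psi$ is a Riemannian submersion and $T$ is minimal. Hence $|H|\leq CE/d$ there.

Over $Z_0$ the projection $S_q\to\Gamma$ has Jacobian bounded below, and its fibers are rescaled slices of $T$ as in \eqref{eq:trans}. By the coarea formula this part of $S_q$ has area at most $Ca$, and on it
\[
\int|A|\leq\frac C\ep\int E\leq C|Z_0|\leq Ca+o(1).
\]
Over an annulus of $Z_1$ we use polar coordinates about $y_l$. They identify $S_q$ with the product of $S^{n-2}$ and a piece of $\ep T$, with area element at most $Cd^{n-2}$ times the product one. One period of this piece has area at most $Ca\ep$, and the integral of $E$ over it is at most $C\ep^2$. We sum over the periods and over $l$, using $d\geq\ep/2$ and $\sum r_l^{n-1}\leq C$. This shows that the part of $S_q$ over $Z_1$ has area at most $Ca$, and that on it
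\[
\int|A|\leq C,\qquad\int|H|\leq C\ep\sum_l\int_{\ep/2}^{r_l}s^{n-3}\,ds=o(1).
\]
The lemma follows for small $\ep$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:close}}
It suffices to find a possibly disconnected $\Sigma$, since one of its components has a ratio no larger than that of $\Sigma$. In particular we may assume that $\Gamma=\pa N$ is not empty.

Extend $N$ slightly across $\Gamma$. Let $x_2$ be the signed distance from the extension. Let $x_1$ be the signed distance from $\Gamma$ within the extension, negative on $N$. This identifies a neighborhood of $\Gamma$ in $X$ with a neighborhood of $\Gamma\times\{0\}$ in $\Gamma\times\R^2$. Along $\Gamma\times\{0\}$ the metric of $X$ equals the product metric.

Take $\G$ and $P$ from Lemma \ref{lem:net}, with $\delta'$ in place of $\delta$, and take $S$ from Lemma \ref{lem:prod}. Near its boundary $S$ consists of $2P$ sheets on which $x_2$ is a constant of size $O(a)$. We continue them over the rest of $N$ as level sets of $x_2$. This gives a closed embedded hypersurface $\Sigma$. It is two-sided, since it lies in a product neighborhood of the extension and misses the normal segments near the edge of that neighborhood. As $a\to0$, the continued parts have total area $2P|N|+o(1)$ and contribute $2P\int_N|H|+o(1)$ to $\int_\Sigma|H|$.

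By Lemmas \ref{lem:prod} and \ref{lem:metric}, in the metric of $X$ we have
\[
\int_S|H|\leq(1+Ca)\big(\kappa(\G)|\Gamma|+Ca\big).
\]
Therefore
\[
\limsup_{a\to0}\frac{\int_\Sigma|H|}{|\Sigma|}\leq\frac{\int_N|H|+(1+\delta')|\Gamma|}{|N|}.
\]
Choosing first $\delta'$ and then $a$ small finishes the proof. \qed

\section{Perforated shells}\label{sec:shell}

In this section we pass from closed hypersurfaces to mean convex domains.

\begin{theorem}\label{thm:shell}
Let $\Sigma\subset X$ be a closed connected hypersurface and let $\ep>0$. The $\ep$-neighborhood of $\Sigma$ contains a relatively compact mean convex domain $\Omega$ with smooth connected boundary such that
\[
\big|\,|\pa\Omega|-2|\Sigma|\,\big|<\ep,\qquad\int_{\pa\Omega}H<2\int_\Sigma|H_\Sigma|+\ep .
\]
\end{theorem}

In Fermi coordinates $(y,s)$ about $\Sigma$, the domain will be $\{|s|<v(y)\}$ with its edges rounded. Fix $\delta\in(0,\frac18)$ and put
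\[
f=\sqrt{H_\Sigma^2+\delta^2}+\delta,\qquad\text{so that}\qquad|H_\Sigma|+\delta\leq f\leq|H_\Sigma|+2\delta .
\]
The spacing of the holes will be of order $\ell$, and $o(1)$ refers to $\ell\to0$ with $\delta$ fixed. Constants $C,c$ may depend on $\delta$ but not on $\ell$. Constants $C_0$ depend on neither. We write $\omega=|S^{n-1}|$ and $d_p$ for the distance in $\Sigma$ from $p$.

\subsection{The position of the holes}
Fix a smooth function $B\geq0$ on $[0,\infty)$ which is constant near $0$, vanishes on $[1,\infty)$, and satisfies $\omega\int_0^\infty B(s)s^{n-1}ds=1$. Put
\[
\chi(t)=\omega\int_t^\infty B(s)s^{n-1}ds .
\]

\begin{lem}\label{lem:points}
There is $c_1>0$ such that for every sufficiently large $L$, and then every sufficiently small $\ell$, there is a finite set $\PP\subset\Sigma$ with mutual distances at least $2c_1\ell$ and
\begin{equation}\label{eq:points}
\Big|\sum_{p\in\PP}L^{-n}B\Big(\frac{d_p}{L\ell}\Big)-f\Big|\leq\frac\delta2\qquad\text{on }\Sigma .
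\end{equation}
\end{lem}

\begin{proof}
Fix a fine smooth triangulation of $\Sigma$. In each $n$-simplex choose a point $y_0$, and take the cubic lattice of side $\ell f(y_0)^{-1/n}$ in normal coordinates about $y_0$. Keep the lattice points which lie in the simplex at distance at least $\ell$ from its boundary. The separation property is clear.

The cube centered at a kept point has $f\,dy$-measure $(1+O(\eta))\ell^n$, where $\eta$ is small with the mesh. These cubes tile $\Sigma$ outside a $C\ell$-neighborhood of the $(n-1)$-skeleton. That neighborhood fills a fraction at most $C/L$ of any ball of radius $L\ell$. Also $B(d(y,\cdot)/L\ell)$ oscillates by at most $C/L$ on each cube. Hence at a point $y$ the sum in \eqref{eq:points} equals
\[
(L\ell)^{-n}\int_\Sigma B\Big(\frac{d(y,y')}{L\ell}\Big)f(y')\,dy'+O(\eta)+O(1/L).
\]
The integral term tends to $f(y)$ uniformly as $\ell\to0$. Choose the mesh, $L$ and $\ell$ in this order.
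\end{proof}

Fix such an $L$ with $\chi(c_1/L)\geq\frac12$. Integrating \eqref{eq:points} gives
\begin{equation}\label{eq:count}
\ell^n\,\#\PP\leq C_0 .
\end{equation}

\subsection{The thickness function}
Define the radius $\rho$ of the holes by $\omega\rho^{n-1}=\ell^n$. Then $\rho/\ell\to0$. Put
\[
r_0=(1+2\delta)\rho,\qquad r_1=(1+3\delta)\rho,\qquad r_2=(1+4\delta)\rho .
\]
For $\gamma\in(0,1]$ and $r\geq r_0$ set
\[
q_\gamma(r)=\Big(\frac\rho r\Big)^{n-1}\Big(1+\delta\Big(\frac\rho r\Big)^{\gamma}\Big)\chi\Big(\frac r{L\ell}\Big),\qquad g_\gamma(r)=-\int_r^\infty\frac{q_\gamma}{\sqrt{1-q_\gamma^2}} .
\]
The first factor of $q_\gamma$ alone would make $g_\gamma$ the profile of a catenoid, up to an additive constant. The second adds a little mean curvature near the waist. The third spreads the flux of the catenoid over a ball of radius $L\ell$.

We have $q_\gamma\leq\frac{1+\delta}{1+2\delta}\leq1-\frac\delta3$. So $g_\gamma$ is smooth, vanishes for $r\geq L\ell$, and satisfies, uniformly in $\gamma$,
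\begin{equation}\label{eq:g}
0\leq g_\gamma'\leq C_0\delta^{-1/2}\Big(\frac\rho r\Big)^{n-1},\qquad|g_\gamma''|\leq\frac Cr\Big(\frac\rho r\Big)^{n-1}.
\end{equation}
Since $(\rho/\ell)^{n-1}=\ell/\omega$, for each fixed $\theta>0$ this gives
\begin{equation}\label{eq:far}
|g_\gamma|\leq C_\theta\ell^2,\qquad|g_\gamma'|\leq C_\theta\ell,\qquad|g_\gamma''|\leq C_\theta\qquad\text{for }r\geq\theta\ell .
\end{equation}

On $\Sigma'=\Sigma\setminus\bigcup_pB(p,r_0)$ we consider the function
\[
v=v_0+\sum_{p\in\PP}u_p,\qquad u_p=g_{\gamma_p}\circ d_p ,
\]
where $v_0$ is a constant. At each point at most $C$ terms are nonzero, and at most one $p$ has $d_p<c_1\ell$.

\begin{lem}\label{lem:match}
One can choose $v_0$ and $\gamma_p\in[\gamma_0,1]$, with $\gamma_0>0$ independent of $\ell$, so that for small $\ell$:
\begin{enumerate}
\item $|v|\leq C\rho|\log\ell|$ on $\Sigma'$;
\item $\{v>0\}$ is the complement in $\Sigma$ of disjoint smooth closed discs $D_p$ with $\overline{B(p,r_0)}\subset \operatorname{int}D_p$ and $D_p\subset B(p,r_2)$;
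\item $\sum_p|\pa D_p|\leq C_0$, and $|\nabla v|^{-1}\leq C_0\sqrt\delta$ on each $\pa D_p$.
\end{enumerate}
\end{lem}

\begin{proof}
We first arrange that
\begin{equation}\label{eq:match}
v=o(\rho)\ \text{ on every sphere }\{d_p=r_1\},\qquad v_0/\ell^2\to\infty .
\end{equation}
If $n\geq3$, take $\gamma_p=1$ and $v_0=-g_1(r_1)$. Then $v_0$ is comparable to $\rho$, and $\ell^2=o(\rho)$. So \eqref{eq:match} follows from \eqref{eq: far}\footnote{That is, from the bounds \eqref{eq:far} for the terms $u_{p'}$ with $p'\neq p$.}.

If $n=2$, then $\rho=\ell^2/\omega$ and the other holes cannot be neglected. By \eqref{eq:far} the numbers $e_p=\sum_{p'\neq p}g_1(d_p(p'))$ lie in $[-C_1\rho,0]$ for a constant $C_1$. The function $\gamma\mapsto g_1(r_1)-g_\gamma(r_1)$ is continuous and vanishes at $\gamma=1$. For fixed $\gamma$ it is at least
\[
\int_{r_1}^\infty(q_\gamma-q_1)=\delta\rho\Big(\frac{(1+3\delta)^{-\gamma}}{\gamma}-\frac1{1+3\delta}+o(1)\Big).
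\]
This exceeds $C_1\rho$ for a small $\gamma=\gamma_0$. Hence there are $\gamma_p\in[\gamma_0,1]$ with
\[
g_{\gamma_p}(r_1)+e_p=g_1(r_1)-C_1\rho=:-v_0 .
\]
For $r\geq c_1\ell$ we have $g_{\gamma_p}-g_1=o(\rho)$, because $(\rho/\ell)^{\gamma_0}\to0$. The terms $u_{p'}$ with $p'\neq p$ oscillate by $O(\ell\rho)$ on $B(p,r_1)$. Finally $v_0$ is comparable to $\rho|\log\ell|$. So \eqref{eq:match} holds in this case too. In both cases (1) follows.

On $\{r_0\leq d_p\leq c_1\ell\}$ we have $\nabla v=g'_{\gamma_p}\nabla d_p+O(\ell)$ and $g'_{\gamma_p}\geq\frac12(\rho/d_p)^{n-1}$. Thus $v$ is strictly increasing in the radial direction for $r_0\leq d_p\leq\theta\ell$, if $\theta$ is a small constant. Its radial derivative is at least $c$ for $d_p\leq r_2$. By \eqref{eq:match} it vanishes exactly once on each such radial segment, at $d_p=r_1+o(\rho)$. Outside the balls $B(p,\theta\ell)$ we have $v\geq v_0-C\ell^2>0$. This proves (2).

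The normal of $\pa D_p$ is radial up to $O(\ell)$. So $|\pa D_p|\leq C_0\rho^{n-1}$, and \eqref{eq:count} gives the first part of (3). On $[r_0,r_2]$ we have $q_\gamma\geq(1+4\delta)^{1-n}-o(1)$, which gives the second.
\end{proof}

\subsection{The mean curvature of the faces}
Let $H_+$ and $H_-$ be the mean curvatures of the graphs $s=v$ and $s=-v$, for the normals pointing out of $\{|s|<v\}$. Put
\[
\sigma_p=\frac{\delta\gamma_p}{d_p}\Big(\frac\rho{d_p}\Big)^{n-1+\gamma_p}\chi\Big(\frac{d_p}{L\ell}\Big),\qquad\sigma=\sum_{p\in\PP}\sigma_p .
\]
Integration in polar coordinates gives $\int_{\Sigma'}\sigma_p\leq(1+o(1))\delta\ell^n$. Hence
\begin{equation}\label{eq:sigma}
\int_{\Sigma'}\sigma\leq C_0\delta .
\end{equation}

\begin{lem}\label{lem:faces}
For small $\ell$ we have, on $\Sigma'$,
\[
0<H_\pm\leq\pm H_\Sigma+(1+\delta)(f+\delta)+2\sigma .
\]
\end{lem}

\begin{proof}
Let $\M u=\dv_\Sigma\big(\nabla u/\sqrt{1+|\nabla u|^2}\big)$. Write $r=d_p$ and $q=q_{\gamma_p}$. Since $\Delta d_p=\frac{n-1}r+O(r)$,
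\[
-\M u_p=-r^{1-n}(r^{n-1}q)'+O(rq)=\sigma_p+\Big(1+\delta\Big(\frac\rho r\Big)^{\gamma_p}\Big)L^{-n}B\Big(\frac r{L\ell}\Big)+O(\ell).
\]
With \eqref{eq:points} we obtain
\begin{equation}\label{eq:sum}
f-\frac\delta2-o(1)\leq-\sum_p\M u_p-\sigma\leq(1+\delta)\Big(f+\frac\delta2\Big)+o(1).
\end{equation}
The gradient of $v$ is bounded by \eqref{eq:g}. So Lemma \ref{lem:graph} gives $H_\pm=\pm H_\Sigma-\sum_p\M u_p+O(\mathcal E)$, where
\[
\mathcal E=\Big|\M v-\sum_p\M u_p\Big|+|v|+|\nabla v|^2+|v||\nabla^2v| .
\]
We claim that, uniformly on $\Sigma'$,
\begin{equation}\label{eq:err}
\mathcal E\leq o(1)\,(1+\sigma).
\end{equation}
Write $\M u=a^{ij}(\nabla u)\nabla^2_{ij}u$. The coefficients satisfy $|Da^{ij}(\xi)|\leq C|\xi|$.

Suppose first that $d_p\geq c_1\ell$ for all $p$. By \eqref{eq:far} all gradients are $O(\ell)$ and all Hessians are $O(1)$. Hence $\mathcal E=o(1)$.

Suppose next that $r=d_p<c_1\ell$ for one $p$, and put $\tau=(\rho/r)^{n-1}$. Then $c\ell\leq\tau\leq\rho/r$ and $\tau/r\geq c$. We have $|\nabla u_p|\leq C\tau$ and $|\nabla^2u_p|\leq C\tau/r$, while the other terms obey \eqref{eq:far}. Therefore
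\[
\Big|\M v-\sum_{p'}\M u_{p'}\Big|\leq\sum_{p'}|a(\nabla v)-a(\nabla u_{p'})|\,|\nabla^2u_{p'}|\leq C\frac{\ell\tau^2}{r}+C\tau^2 .
\]
By Lemma \ref{lem:match}(1) it follows that
\[
\mathcal E\leq C\Big(\frac{\ell\tau^2}r+\tau^2+\rho|\log\ell|\frac\tau r\Big)\leq C\ell|\log\ell|\,\frac{\tau\rho}{r^2}.
\]
On the other hand $\sigma_p\geq\frac12\delta\gamma_0\tau\rho/r^2$. This proves \eqref{eq:err}. Since $f\geq|H_\Sigma|+\delta$, the lemma follows from \eqref{eq:sum} and \eqref{eq:err}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:shell}}
Let $U=\{(y,s):y\in\Sigma',\ |s|<v(y)\}$. By Lemma \ref{lem:match} it lies as close to $\Sigma$ as we wish. Its boundary consists of two graphs over the connected set $\{v>0\}$, which meet transversally along the spheres $\pa D_p$. Thus $U$ and $\pa U$ are connected.

By \eqref{eq:g} the area element of each graph is at most $C_0\delta^{-1/2}dy$. It is $(1+o(1))dy$ outside the balls $B(p,\sqrt{\rho\ell})$. These balls have total volume $o(1)$ by \eqref{eq:count}. Hence $|\pa U|\to2|\Sigma|$. By Lemma \ref{lem:faces} and \eqref{eq:sigma}, the total mean curvature of the two faces is at most
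\[
2(1+\delta)\int_\Sigma(f+\delta)+C_0\sqrt\delta+o(1)\leq2\int_\Sigma|H_\Sigma|+C_0\sqrt\delta+o(1).
\]
Along $\pa D_p$ the angle between the two outward normals is $\vartheta=2\arctan|\nabla v|^{-1}$. By Lemma \ref{lem:match}(3),
\[
\sum_p\int_{\pa D_p}\vartheta\leq C_0\sqrt\delta .
\]
Take $\delta$ small, then $\ell$ small, and round the edges by Lemma \ref{lem:round}. The resulting domain has all the required properties. \qed

\section{Proofs of the main results}\label{sec:proof}

In this section we combine the two constructions and apply them in hyperbolic space.

\subsection{The proof of Theorem \ref{thm:B}}
Each $\pa\Omega$ is an admissible $N$, so the left side of \eqref{eq:B} is at least the right side. Conversely, given $N$, apply Theorem \ref{thm:close} and then Theorem \ref{thm:shell}. The resulting domain satisfies
\[
\frac{\int_{\pa\Omega}H}{|\pa\Omega|}\leq\frac{2\int_\Sigma|H|+\ep}{2|\Sigma|-\ep},\qquad\frac{\int_\Sigma|H|}{|\Sigma|}\leq\frac{\int_N|H|+|\pa N|}{|N|}+\delta .
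\]
Let $\ep\to0$ and then $\delta\to0$. \qed

\subsection{The proof of Theorem \ref{thm:A}}
The lower bound is the classical first variation argument. Let $r$ be the distance from a point not on $\Sigma=\pa\Omega$. Then
\[
\dv_\Sigma\nabla r=(n-|\nabla^\Sigma r|^2)\coth r>n-1 .
\]
Hence
\[
(n-1)|\Sigma|<\int_\Sigma\dv_\Sigma\nabla r=\int_\Sigma H\langle\nabla r,\nu\rangle\leq\int_\Sigma H .
\]
Now let $N_R$ be a ball of radius $R$ in a totally geodesic $\Hy^n\subset\Hy^{n+1}$. It has $H=0$, and
\[
\frac{|\pa N_R|}{|N_R|}=\frac{\sinh^{n-1}R}{\int_0^R\sinh^{n-1}s\,ds}\longrightarrow n-1\qquad\text{as }R\to\infty .
\]
Theorem \ref{thm:B} provides the required domains. For $\delta\leq1$ they violate \eqref{eq:mink}, whose right side exceeds $n|\pa\Omega|$. \qed

\begin{Rem}
Let $\mu(A)$ be the infimum of $\int_{\pa\Omega}H$ over the bounded smooth mean convex open sets, connected or not, with $|\pa\Omega|=A$. Disjoint isometric copies of one domain from Theorem \ref{thm:A}, together with one ball to adjust the area, show that $\mu(A)/A\to n-1$ as $A\to\infty$. So in this class balls are not minimizers for any sufficiently large area.
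\end{Rem}

\subsection{The proof of Corollary \ref{cor:C}}
Take $j$ concentric spheres of radii $\frac12+i\tau$, $i=1,\dots,j$. Join consecutive spheres by disjoint tubes, each modeled on one fixed tube scaled by $\tau$. For fixed $j$ this changes the area and $\int|H|$ by $O(\tau^{n-1})$. For small $\tau$ we get a closed connected hypersurface in the unit ball with area at least $cj$ and $\int|H|\leq Cj$, where $c,C$ depend only on $n$. Theorem \ref{thm:shell} gives $\Omega_j$. With $r$ measured from the center, the left side of \eqref{eq:dlg} is $O(|\pa\Omega_j|)$, while the right side grows like $|\pa\Omega_j|^{(n+1)/n}$. \qed

\appendix
\section{Three facts on mean curvature}\label{app}

All three facts follow from the formula
\begin{equation}\label{eq:level}
H=\dv\frac{\nabla F}{|\nabla F|}=\frac{\operatorname{tr}_{TS}\nabla^2F}{|\nabla F|}
\end{equation}
for a regular level set $S$ of a function $F$.

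\begin{lem}\label{lem:metric}
Let $g$ and $g_0$ be metrics with $|g-g_0|\leq\eta\leq\frac12$ and $|\nabla^{g_0}g|\leq\Lambda$. The area elements of a hypersurface in the two metrics differ by a factor $1+O(\eta)$, and
\[
|H_g-H_{g_0}|\leq C(n)\big(\eta|A_{g_0}|+\Lambda\big).
\]
\end{lem}

\begin{proof}
Use \eqref{eq:level} with $F$ the signed $g_0$-distance. Its $g_0$-Hessian on the hypersurface is $A_{g_0}$, and the two connections differ by at most $C\Lambda$.
\end{proof}

\begin{lem}\label{lem:graph}
Let $(y,s)$ be Fermi coordinates about a closed hypersurface $\Sigma$, and let $H_\Sigma$ be its mean curvature for the normal $\pa_s$. If $|v|$ is small and $|\nabla v|\leq\Lambda$, the graph $s=v(y)$ has, for the upward normal,
\[
H=H_\Sigma-\dv_\Sigma\frac{\nabla v}{\sqrt{1+|\nabla v|^2}}+O\big(|v|+|\nabla v|^2+|v||\nabla^2v|\big).
\]
The implied constant depends only on $X$, $\Sigma$ and $\Lambda$. For the graph $s=-v(y)$ and the downward normal, the same holds with $-H_\Sigma$ in place of $H_\Sigma$.
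\end{lem}

\begin{proof}
Write the metric as $ds^2+g_s$. Let $H_s$ be the mean curvature of the level sets of $s$, and put $W=(1+|dv|_{g_s}^2)^{1/2}$. With $F=s-v$ in \eqref{eq:level},
\[
H=\frac{H_s}W+\pa_s\frac1W-\dv_{g_s}\frac{\nabla^{g_s}v}W\qquad\text{at }s=v(y).
\]
The first term is $H_\Sigma+O(|v|+|\nabla v|^2)$ and the second is $O(|\nabla v|^2)$. Replacing $g_s$ by $g_0$ in the third costs $O(|v|(1+|\nabla^2v|))$. For the last assertion replace $s$ by $-s$.
\end{proof}

\begin{lem}\label{lem:round}
Let $U$ be a relatively compact domain whose boundary is smooth outside a closed submanifold $E$ of codimension two. Near $E$ let $U=\{F_1<0,\ F_2<0\}$, where $F_1,F_2$ are the signed distances from two hypersurfaces meeting transversally along $E$. Suppose that the faces have $H>0$ up to $E$. Let $\vartheta$ be the angle between $\nabla F_1$ and $\nabla F_2$. Then rounding the edge gives smooth mean convex domains $U_\eta\subset U$, homeomorphic to $U$ up to the boundary, such that as $\eta\to0$
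\[
|\pa U_\eta|\to|\pa U|,\qquad\int_{\pa U_\eta}H\to\int_{\pa U\setminus E}H+\int_E\vartheta .
\]
\end{lem}

\begin{proof}
Let $m$ be smooth and even, with $m(t)=|t|$ for $|t|\geq1$ and $m''>0$ on $(-1,1)$. Near $E$ define $U_\eta=\{F<0\}$, where
\[
F=\frac{F_1+F_2}2+\eta\,m\Big(\frac{F_1-F_2}{2\eta}\Big).
\]
This changes $U$ only within distance $C\eta$ of $E$. With $\lambda_{1,2}=\frac12(1\pm m')$ we have
\[
dF=\lambda_1dF_1+\lambda_2dF_2,\qquad\nabla^2F=\lambda_1\nabla^2F_1+\lambda_2\nabla^2F_2+\frac{m''}{4\eta}(dF_1-dF_2)^2 .
\]
The last term is nonnegative. If one $\lambda_i$ is close to $1$ and $\eta$ is small, the first two terms have positive tangential trace by continuity. Otherwise $m''\geq c$. By transversality the last term then has tangential trace at least $c/\eta$, and it dominates the others. So $H>0$ by \eqref{eq:level}.

After dilation by $1/\eta$ about a point of $E$, the rounded part converges smoothly to the product of $\R^{n-1}$ with a convex arc of total curvature $\vartheta$. The convergence is uniform along $E$, and the two limits follow.
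\end{proof}

\end{document}
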